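\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ndrk}{{\rm ndrk}_\iota}
\newcommand{\NPr}{{\rm NPr}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Overlapping translations: a short construction]{A short construction
of Borel sets without perfectly many overlapping translations}
\author{Claude}
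\date{Autonomous unpublished manuscript}


\begin{abstract}
Ros{\l}anowski and Shelah proved that, given $\vare<\omega_1$ and
$2\leq\iota<\omega$, some $\Sigma^0_2$ subset of $\can$ has $\aleph_\vare$
translations with pairwise intersections of size $\geq 2\iota$ in a ccc
extension, has $\aleph_1$ such translations in ZFC, and never has a perfect
set of them. We give a short self-contained proof, with a slightly better
bound on the non-disjointness rank. The set is defined explicitly from a
reduced product of finite labeled graphs.
\end{abstract}

\maketitle

\section{Introduction}
A Borel subset of $\can\times\can$ may include the square of a large set
without including the square of a perfect one. Shelah \cite{Sh} analyzed
this phenomenon by means of a rank on models, now called the splitting
rank. He showed in particular that for each $\vare<\omega_1$ a ccc forcing
adds a $\Sigma^0_2$ set with a square of size $\aleph_\vare$ and no perfect
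square. Kubi\'s and Shelah \cite{KS} built such sets in the ground model, so
that only the square has to be forced.

The same question arises for the relations which come from translating a
single set $B\subseteq\can$. Call a set $A\subseteq\can$ {\em
$\kappa$--overlapping\/} (for $B$) if
\[|(B+\eta)\cap(B+\nu)|\geq\kappa\quad\mbox{ for all }\eta,\nu\in A.\]
Sets $B$ with large, but without perfect, overlapping sets were first added
by forcing, by Ros{\l}anowski and Rykov \cite{RR} and by Ros{\l}anowski and
Shelah \cite{RS1}. In \cite{RS2} the latter authors constructed $B$ in ZFC
and estimated its non-disjointness rank $\ndrk$. Their subsequent papers
treat Abelian Polish groups \cite{RS3} and uncountable intersections
\cite{RS4}, with $B$ again added generically.

The purpose of this note is to give a short proof of the main result of
\cite{RS2}, in the following form. (The property $\NPr^\vare$ and the rank
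$\ndrk$ are recalled in Section 2.)

\begin{theorem}
\label{main}
Let $\vare<\omega_1$ and $2\leq\iota<\omega$. There is a sequence
$\bar{T}=\langle T_k:k<\omega\rangle$ of subtrees of ${}^{\omega>}2$ without
maximal nodes such that the following hold for the $\Sigma^0_2$ set
$B=\bigcup_{k<\omega}\lim(T_k)$.
\begin{enumerate}
\item If $\lambda=\aleph_\vare$, or $\lambda$ is any infinite cardinal with
$\NPr^\vare(\lambda)$, then a Knaster (hence ccc) forcing of size $\lambda$
adds a $2\iota$--overlapping set of size $\lambda$.
\item There is an uncountable $2\iota$--overlapping set.
\item There is no perfect $4$--overlapping set, in the ground model or in
any forcing extension.
\item $\vare\leq\ndrk(\bar{T})<\omega\cdot(\vare+2)$.
\end{enumerate}
\end{theorem}

This covers the joint conclusion of \cite[Theorems 3.10 and 4.4]{RS2}, where
the upper bound is $\omega\cdot(\vare+2)+2$, as well as \cite[Corollaries
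5.1 and 5.3]{RS2}. The two cited theorems are linked by a technical
condition on $\bar{T}$, the controlled amalgamation property, whose role is
to yield (1). We prove (1) directly, and we neither use nor assert that
condition.

In \cite{RS2}, as in \cite{KS}, the trees are built by a recursion which has
to keep the ranks of finite approximations coherent from level to level. No
such recursion is needed here. We list certain finite labeled graphs, and
join two sequences of their vertices when the labels between corresponding
terms are eventually bounded. Different coordinates are not related in any
way. One pigeonhole argument (Lemma \ref{count}) excludes perfect cliques
and also bounds the rank, and the proof of the ccc does not mention ranks.
The graph is then turned into a set $B$ by a single formula. The linear
algebra is done once, in $\can$ itself rather than at each finite level, and
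$\iota=2$ is not a separate case. Keisler's completeness theorem, used in
\cite{RS2} for (2), is not needed either.

Several ingredients are borrowed, though all are proved below. Our ranked
colorings are a pared-down form of the rank witnesses of \cite{Sh}, which
reappear in the ranked trees of \cite{KS} and the $\mathcal{YZR}$--systems
of \cite{RS2}. Lemma \ref{colorings}(1) is the classical stepping-up
argument of Kuratowski and Sierpi\'nski (cf.\ \cite[Section 1]{Sh}), and the
forcing is of the familiar kind used to embed partial orders into
$(\baire,<^*)$. The auxiliary graph which gives (2) is that of
\cite[Proposition 1.1]{RS2}; see also Kubi\'s and Vejnar \cite{KV}. Taking
the members of $B$ to be sums of two independent vectors follows
\cite{RR,RS2}, and the last step in the proof of Lemma \ref{algebra}(3) is
\cite[Lemma 2.3]{RR}.
\bigskip

\noindent{\bf Notation}:\qquad In forcing, $p\leq q$ means that $q$ is the
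stronger condition.
\begin{enumerate}
\item We regard $\can$ as a vector space over the two-element field. The set
of infinite branches of a tree $T$ is $\lim(T)$. Perfect sets are nonempty.
\item A {\em graph\/} is a symmetric irreflexive relation. A {\em clique\/}
is a set in which any two distinct members are related.
\item We fix $\vare<\omega_1$, an integer $\iota\geq2$, and a function
$\varrho:\omega\longrightarrow\vare+1$ which takes every value infinitely
often.
\end{enumerate}

\section{Ranks and colorings}
We recall the two ranks which appear in Theorem \ref{main}, and we extract
from the first one the only property that will be used.

\subsection{The splitting rank and ranked colorings}
Let $\bbM$ be a model with universe $\lambda$ and a countable vocabulary,
and let $w\subseteq\lambda$ be finite and nonempty. A {\em test for $w$\/}
is a pair $(a,\varphi)$ where $a\in w$, $\varphi$ is a quantifier free
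formula and $\bbM\models\varphi[a,w\setminus\{a\}]$; here $w\setminus\{a\}$
is listed in increasing order. A {\em solution\/} of the test is any
$b<\lambda$ with $\bbM\models\varphi[b,w\setminus\{a\}]$.

\begin{definition}[\cite{Sh}; see {\cite[Definitions 2.1--2.3]{RS2}}]
We let $\rk(w)\geq0$ if every test for $w$ has uncountably many solutions,
and $\rk(w)\geq\delta+1$ if every test for $w$ has a solution $b\notin w$
with $\rk(w\cup\{b\})\geq\delta$. For limit $\delta$, $\rk(w)\geq\delta$
means that $\rk(w)\geq\gamma$ for all $\gamma<\delta$. This defines
$\rk(w)$ as an ordinal, $\infty$, or $-1$ (when $\rk(w)\geq 0$ fails).

$\NPr^\vare(\lambda)$ says that $\bbM$ can be chosen so that
$1+\rk(w)\leq\vare$ for all $w$.
\end{definition}

\begin{definition}
A {\em ranked coloring\/} $c$ of a set $A$ assigns to each finite nonempty
$w\subseteq A$ a color $c(w)<\omega$ and a set $w^-$, obtained from $w$ by
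deleting one point. Writing $r(w)=\varrho(c(w))$ for the {\em rank\/} of
$w$, we require:
\begin{enumerate}
\item[$(\circledast)$] if $v\neq w$, $c(v)=c(w)$ and $v^-=w^-$, then
$r(v\cup w)<r(w)$.
\end{enumerate}
\end{definition}

A ranked coloring of $A$ restricts to a ranked coloring of any subset of $A$.

\begin{lemma}
\label{colorings}
\begin{enumerate}
\item $\omega_\vare$ has a ranked coloring.
\item If $\NPr^\vare(\lambda)$, then $\lambda$ has a ranked coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad By induction on $\delta\leq\vare$ we color $\omega_\delta$ with all
ranks $\leq\delta$. For $\delta=0$ use pairwise distinct colors from
$\varrho^{-1}(0)$. Let $\delta>0$. By the inductive hypothesis each
$\beta<\omega_\delta$ has a ranked coloring $c_\beta$ with all ranks
$<\delta$. Give all singletons the same color from $\varrho^{-1}(\delta)$.
If $|w|\geq2$ and $\beta=\max(w)$, let $w$ have the color and the deleted
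point which $c_\beta$ gives to $w\setminus\{\beta\}$. Then $(\circledast)$
holds for singletons, because pairs have rank $<\delta$. Larger sets $v,w$
with $v^-=w^-$ have the same maximum $\beta$, so for them $(\circledast)$ is
inherited from $c_\beta$.
\medskip

\noindent(2)\quad Let $\bbM$ witness $\NPr^\vare(\lambda)$. For each $w$
choose a test $(a_w,\varphi_w)$ such that
\begin{itemize}
\item if $\rk(w)=-1$, it has only countably many solutions, and
\item if $\rk(w)\geq0$, every solution $b\notin w$ satisfies
$\rk(w\cup\{b\})<\rk(w)$.
\end{itemize}
Put $w^-=w\setminus\{a_w\}$. In the first case let $i_w$ be the number of
$a_w$ in an enumeration of the set of solutions, the enumeration depending
on that set only. In the second case let $i_w=0$. Code the countably many
triples $(\gamma,\varphi,i)$, where $\gamma\leq\vare$, by distinct integers,
the code of $(\gamma,\varphi,i)$ being in $\varrho^{-1}(\gamma)$. Let $c(w)$
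be the code of $(1+\rk(w),\varphi_w,i_w)$, so that $r(w)=1+\rk(w)$.

Suppose that $v\neq w$, $c(v)=c(w)$ and $v^-=w^-$. The two tests have the
same solutions, and $a_v\notin w$. Since $i_v=i_w$, the first case is
impossible. Hence $\rk(v\cup w)=\rk(w\cup\{a_v\})<\rk(w)$.
\end{proof}

\subsection{The non-disjointness rank}
This rank is needed only for Theorem \ref{main}(4). Let
$\bar{T}=\langle T_k:k<\omega\rangle$ be a sequence of subtrees of
${}^{\omega>}2$ without maximal nodes. The following restates
\cite[Definitions 2.8, 2.11 and 2.12]{RS2}.

\begin{definition}
\begin{enumerate}
\item A {\em configuration\/} consists of a finite set $A\subseteq\can$ with
$|A|\geq2$, labels $k_i(\eta,\nu)<\omega$ and points
$g_i(\eta,\nu)\in\lim(T_{k_i(\eta,\nu)})$, for $i<\iota$ and distinct
$\eta,\nu\in A$. We require that
\[\eta+\nu=g_i(\eta,\nu)+g_i(\nu,\eta)\]
and that each set $\{g_i(\eta,\nu),g_i(\nu,\eta):i<\iota\}$ has $2\iota$
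elements.
\item Suppose that restriction to $\ell>0$ is one-to-one on $A$ and on each
of these $2\iota$--element sets. Restricting all the points to $\ell$ and
keeping the labels, we get an {\em approximation\/} $\bmm$. It consists of
$\ell_\bmm=\ell$, the set $u_\bmm=\{\eta\rest\ell:\eta\in A\}$, and
functions $k^\bmm_i,g^\bmm_i$ on the pairs of distinct members of $u_\bmm$.
\item We write $\bmm\sqsubseteq\bn$ if $\ell=\ell_\bmm\leq\ell_\bn$,
$u_\bmm=\{\eta\rest\ell:\eta\in u_\bn\}$, and
\[k^\bmm_i(\eta\rest\ell,\nu\rest\ell)=k^\bn_i(\eta,\nu),\qquad
g^\bmm_i(\eta\rest\ell,\nu\rest\ell)=g^\bn_i(\eta,\nu)\rest\ell\]
whenever $i<\iota$, $\eta,\nu\in u_\bn$ and $\eta\rest\ell\neq\nu\rest\ell$.
This relation is transitive.
\item Every approximation has $\ndrk(\bmm)\geq0$, and limit stages are
treated as for $\rk$. We let $\ndrk(\bmm)\geq\beta+1$ if for each
$\nu\in u_\bmm$ there is $\bn\sqsupseteq\bmm$ such that $\ndrk(\bn)\geq\beta$
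and $\nu$ has at least two extensions in $u_\bn$. Finally, $\ndrk(\bar{T})$
is the supremum of $\ndrk(\bmm)$ over all approximations $\bmm$.
\end{enumerate}
\end{definition}

\section{A $\Sigma^0_2$ graph and forcing large cliques}
A ranked coloring speaks about finite sets of all sizes, while a graph
speaks about pairs. To pass from one to the other it is enough that labels
on pairs {\em bound\/} the colors.

\begin{definition}
\begin{enumerate}
\item A {\em pattern\/} on a finite set $u$, $|u|\geq2$, is a function
$h:[u]^2\longrightarrow\omega$. It {\em dominates\/} a ranked coloring $c$
of $u$ if
\[c(w)\leq\max\{h(a,b):\{a,b\}\in[w]^2\}\quad
\mbox{ for all }w\subseteq u\mbox{ with }|w|\geq2.\]
A pattern is {\em admissible\/} if it dominates some ranked coloring.
\item For admissible $h$, let $R(h)$ be the largest value of
\[\min\{r(w):w\subseteq u,\ |w|\geq2\}\]
over all ranked colorings dominated by $h$. It exists, since all these
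values lie in the finite set $\{\varrho(j):j\leq\max(h)\}$. For other
patterns let $R(h)=0$. Thus always $R(h)\leq\vare$.
\item A pattern $h'$ on $u'$ is an {\em $N$--blow-up\/} of $h$ if there is
$\pi:u'\longrightarrow u$ with all fibers of size at least $N$ such that
$h'(a,b)=h(\pi(a),\pi(b))$ whenever $\pi(a)\neq\pi(b)$. We write $h\ll h'$
if this holds for
\[N=(k+1)\,2^m m+1,\quad\mbox{ where }m=|u|\mbox{ and }k=\max(h).\]
\end{enumerate}
\end{definition}

For example, the pattern on two points with value $k$ is admissible and has
$R\geq\varrho(k)$: give the pair the color $k$ and give the two singletons
different colors.

\begin{lemma}
\label{count}
If $h\ll h'$ and $h'$ is admissible, then $R(h')<R(h)$.
\end{lemma}

\begin{proof}
Let $\pi,m,k,N$ be as above and let $c$ be a coloring which attains
$R(h')$. Fix $N$ points in each fiber of $\pi$, and consider the $N^m$ sets
$t$ obtained by choosing one of these points from each fiber. On such a $t$
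the pattern $h'$ is a copy of $h$, and it dominates the restriction of $c$.
So there is $w_t\subseteq t$ with
\[|w_t|\geq2,\qquad r(w_t)\leq R(h),\qquad c(w_t)\leq k.\]
Let $a_t$ be the point deleted from $w_t$. The triple
$\big(c(w_t),\pi[w_t],t\setminus\{a_t\}\big)$ takes at most
$(k+1)\cdot2^m\cdot mN^{m-1}<N^m$ values, so it is the same for some
$s\neq t$. Then $s$ and $t$ differ in just one fiber, where they choose
$a_s\neq a_t$. As $\pi[w_s]=\pi[w_t]$, we have $w_s^-=w_t^-$ and
$w_s\neq w_t$. By $(\circledast)$,
\[R(h')\leq r(w_s\cup w_t)<r(w_t)\leq R(h).\qedhere\]
\end{proof}

Up to isomorphism there are countably many admissible patterns. Partition
$\omega$ into finite {\em blocks\/} and put an admissible pattern on each
block, so that every isomorphism type occurs. For distinct $i,j$ in one
block let $d(i,j)$ be the value of its pattern. In all other cases,
including $i=j$, let $d(i,j)=\infty$.

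\begin{definition}
Let $X=\{x\in\baire:(\forall n)(x(n)\leq n)\}$, and for $k<\omega$ let
\[E^X_k=\big\{(x,y)\in X^2:d(x(n),y(n))\leq k\mbox{ for all }n\geq k\big\}.\]
Let $Y={}^\omega\{1,2\}$, a set disjoint from $X$. For $y\in Y$ and
$j<\omega$ define $y^{[j]}\in Y$ by $y^{[j]}(n)=y(2^j(2n+1))$. Let $E^Y_k$
consist of all $(x,y)\in Y^2$ such that
\[x\rest(k+1)\neq y\rest(k+1)\quad\mbox{ and }\quad
(\exists j\leq k)\big(x=y^{[j]}\ \vee\ y=x^{[j]}\big).\]
Put $E_k=E^X_k\cup E^Y_k$ and $E=\bigcup_{k<\omega}E_k$. A pattern $h$ on
$u$ is {\em realized\/} if there are points $x_a$, for $a\in u$, such that
$(x_a,x_b)\in E_{h(a,b)}$ whenever $a\neq b$.
\end{definition}

The $E_k$ form an increasing sequence of nonempty compact graphs on the
compact space $X\cup Y$. The part $Y$ serves only to provide an uncountable
clique in ZFC.

\begin{lemma}
\label{drop}
If $h\ll h'$ and $h'$ is realized, then $R(h')<R(h)$.
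\end{lemma}

\begin{proof}
Let $k,N$ be as in the definition of $h\ll h'$. The points $x_a$ realizing
$h'$ are distinct, and they lie all in $X$ or all in $Y$. In the second
case, two fibers give $2N$ points which span at least $N^2$ edges of
$E^Y_k$. Each of these edges has the form $\{y,y^{[j]}\}$ with $j\leq k$,
so $N^2\leq2N(k+1)$, contrary to the choice of $N$.

So the points are in $X$. For $n=\max(h')$ we have
$d(x_a(n),x_b(n))\leq h'(a,b)$ for all $a\neq b$. Hence $a\mapsto x_a(n)$ is
an injection into a single block. Pulling back a ranked coloring dominated
by the pattern of that block, we see that $h'$ is admissible. Now apply
Lemma \ref{count}.
\end{proof}

\begin{proposition}
\label{cliques}
\begin{enumerate}
\item $E$ has an uncountable clique.
\item $E$ has no perfect clique.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Choose $y_\beta\in Y$ by recursion on $\beta<\omega_1$. There are
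continuum many $y\in Y$ with
$\{y_\alpha:\alpha<\beta\}\subseteq\{y^{[j]}:j\geq1\}$, since $y^{[0]}$ is
arbitrary. Let $y_\beta$ be one which was not chosen before.
\medskip

\noindent(2)\quad Suppose that $P$ is a perfect clique. Consider the
patterns $h$ for which there are nonempty relatively open sets
$U_a\subseteq P$ with $U_a\times U_b\subseteq E_{h(a,b)}$ for all $a\neq b$.
All these patterns are realized. By the Baire category theorem, any two
disjoint nonempty open subsets of $P$ can be shrunk to nonempty open sets
whose product is included in some $E_k$. So such patterns exist, and we may
take one with $R(h)$ least. In each $U_a$ choose $N$ disjoint nonempty open
sets, where $N$ is as in the definition of $\ll$. Shrink these sets as
above, one pair at a time. This gives a pattern $h'$ of the same kind with
$h\ll h'$, contradicting Lemma \ref{drop}.
\end{proof}

\begin{theorem}
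\label{force}
If an infinite cardinal $\lambda$ has a ranked coloring $c$, then a Knaster
forcing $\bbP$ of size $\lambda$ adds a clique of $E$ of size $\lambda$.
\end{theorem}

\begin{proof}
A condition $p$ consists of a finite set $u^p\subseteq\lambda$ with
$|u^p|\geq2$, an integer $n^p$, and sequences
$x^p_\alpha\in\{x\rest(n^p+1):x\in X\}$ for $\alpha\in u^p$, such that
\[h^p(\alpha,\beta)=d\big(x^p_\alpha(n^p),x^p_\beta(n^p)\big)\]
defines a pattern on $u^p$ which dominates the restriction of $c$. We let
$p\leq q$ if $u^p\subseteq u^q$, $x^p_\alpha\subseteq x^q_\alpha$ for
$\alpha\in u^p$, and
\[d\big(x^q_\alpha(n),x^q_\beta(n)\big)=h^p(\alpha,\beta)\quad\mbox{ for
distinct }\alpha,\beta\in u^p\mbox{ and }n^p\leq n\leq n^q.\]
This is a partial order. Every two-point pattern occurs on a block, so every
two-element subset of $\lambda$ is of the form $u^p$, and $|\bbP|=\lambda$.

\begin{claim}
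Assume that $n^p=n^q$ and $x^p_\alpha=x^q_\alpha$ for all
$\alpha\in u^p\cap u^q$. Let $u\subseteq\lambda$ be a finite set including
$u^p\cup u^q$. Then for every large enough $n$ there is $s\geq p,q$ with
$u^s=u$ and $n^s=n$.
\end{claim}

\begin{proof}[Proof of the Claim]
Extend $h^p\cup h^q$ to a pattern $h$ on $u$ by giving every new pair the
value $\max\{c(w):\emptyset\neq w\subseteq u\}$. A subset of $u$ with at
least two elements is included in $u^p$, or is included in $u^q$, or
contains a new pair. So $h$ dominates the restriction of $c$, and there is
an isomorphism $j$ of $(u,h)$ onto a block. Let $n$ exceed $n^p$ and all
values of $j$. For $\alpha\in u^p\cup u^q$ obtain $x^s_\alpha\rest n$ from
the given sequence by repeating its last term. For the other $\alpha\in u$
let $x^s_\alpha\rest n$ be constantly $0$. Finally put
$x^s_\alpha(n)=j(\alpha)$ for all $\alpha\in u$. Then $h^s=h$ and
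$s\geq p,q$.
\end{proof}

Among uncountably many conditions, there are uncountably many which have the
same $n^p$, whose sets $u^p$ form a $\Delta$--system, and which have the same
sequences on its root. By the Claim they are pairwise compatible, so $\bbP$
is Knaster.

The Claim with $p=q$ shows that the sets
$D_{\alpha,n}=\{p:\alpha\in u^p,\ n^p\geq n\}$ are dense. If a filter $G$
meets all of them, then
$x_\alpha=\bigcup\{x^p_\alpha:p\in G,\ \alpha\in u^p\}$ belongs to $X$. Given
$\alpha\neq\beta$, take $p\in G$ with $\alpha,\beta\in u^p$. Then
$d(x_\alpha(n),x_\beta(n))=h^p(\alpha,\beta)$ for all $n\geq n^p$. Thus
$(x_\alpha,x_\beta)\in E$, and in particular $x_\alpha\neq x_\beta$.
\end{proof}

\section{From cliques to overlapping translations}
For distinct $x,y\in X\cup Y$ and $i<\iota$ let
\[e_x=\{x\rest n:n<\omega\},\qquad
e_{\{x,y\},i}=\big\{(\{x\rest n,y\rest n\},i):n<\omega\big\}.\]
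These are infinite, pairwise almost disjoint subsets of one countable set.
Enumerate that set and identify its subsets with elements of $\can$. Then
the vectors $e_x$ and $e_{\{x,y\},i}$, all taken together, are linearly
independent, and they depend continuously on $x$ and $y$. A vector in their
span {\em involves\/} those of them which occur in its expansion.

\begin{definition}
For $k<\omega$ let
\[B_k=\big\{e_x+e_{\{x,y\},i}:(x,y)\in E_k,\ i<\iota\big\},\]
and let $T_k$ be the tree of finite initial segments of members of $B_k$.
Since $B_k$ is compact, $B_k=\lim(T_k)$. Put
$\bar{T}=\langle T_k:k<\omega\rangle$, $B=\bigcup_{k<\omega}B_k$ and
$L=2^{\iota+2}$.
\end{definition}

\begin{lemma}
\label{algebra}
\begin{enumerate}
\item If $C$ is a clique of $E$, then $\{e_x:x\in C\}$ is
$2\iota$--overlapping.
\item If $x\neq y$ and $e_x+e_y\in B_k+B$, then $(x,y)\in E_k$.
\item If $A$ is $4$--overlapping and $|A|>L$, then $A=\{\sigma+e_x:x\in C\}$
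for some $\sigma\in\can$ and some clique $C$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad If $p=\{x,y\}$ is an edge of $E$, then $(B+e_x)\cap(B+e_y)$ contains
the $2\iota$ points $e_{p,i}$ and $e_x+e_y+e_{p,i}$, $i<\iota$.
\medskip

\noindent(2)\quad By independence, the two summands are $e_x+e_{p,i}$ and
$e_y+e_{p,i}$ for some $p,i$. So $p=\{x,y\}$, and this is an edge of $E_k$
because one of the summands is in $B_k$.
\medskip

\noindent(3)\quad For $p=\{x,y\}$ let $V_p$ be the span of $e_x$, $e_y$ and
the $e_{p,i}$, $i<\iota$. Thus $|V_p|=L$. We first show:
\begin{enumerate}
\item[$(\boxtimes)$] for distinct $\eta,\nu\in A$ there is an edge
$p=\{x,y\}$ of $E$ such that $\eta+\nu\in V_p$, and either
$\eta+\nu=e_x+e_y$ or $\eta+\nu$ involves some $e_{p,i}$.
\end{enumerate}
The set $B\cap(B+\eta+\nu)$ has at least four elements and is closed under
adding $\eta+\nu$. So $\eta+\nu=b_0+b_1=b_2+b_3$ for four distinct
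$b_0,\ldots,b_3\in B$. View each member $e_x+e_{p,i}$ of $B$ as an edge
joining $e_x$ to $e_{p,i}$ in a bipartite graph. By independence, every
vertex lies on an even number of the edges $b_0,\ldots,b_3$, so they form a
$4$--cycle $e_x,e_{p,i},e_y,e_{q,j}$. Then $p=\{x,y\}=q$. As $\eta+\nu$ is
the sum of two edges of this cycle, $(\boxtimes)$ follows.

In particular, a sum of two members of $A$ which involves $e_{p,i}$ lies in
$V_p$. Suppose that $\eta+\nu$ is such a sum. For every $\zeta\in A$, one of
$\eta+\zeta$ and $\nu+\zeta$ involves $e_{p,i}$ and so lies in $V_p$. Hence
$A\subseteq\eta+V_p$, contradicting $|A|>L$.

Therefore every sum of two distinct members of $A$ equals $e_x+e_y$ for an
edge $\{x,y\}$ of $E$. Fix $\eta_0\in A$, and for
$\eta\in A\setminus\{\eta_0\}$ let $p_\eta$ be the edge corresponding to
$\eta+\eta_0$. These edges are distinct. Any two of them meet, since
otherwise $\eta+\nu$ would involve four vectors. More than three pairwise
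intersecting two-element sets have a common point, say $z$. With
$\sigma=\eta_0+e_z$, each member of $A$ has the form $\sigma+e_x$. These
points $x$ form a clique by the first sentence of this paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)--(3)]
The definitions of $E_k$ and $B_k$ make sense in any forcing extension, with
the same $\varrho$ and $d$. The demands on $\varrho$ and $d$ concern finite
objects, so they remain true there. The trees $T_k$ do not change either: a
node is in $T_k$ if and only if the compact set $E_k$ meets a certain clopen
set, and this is absolute by K\"onig's lemma. So Proposition \ref{cliques}
and Lemma \ref{algebra} hold for $\bigcup_k\lim(T_k)$ in every extension.

Now (1) follows from Lemma \ref{colorings}, Theorem \ref{force} and Lemma
\ref{algebra}(1), and (2) follows from Proposition \ref{cliques}(1) and
Lemma \ref{algebra}(1). For (3), note that each map $x\mapsto\sigma+e_x$ is
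a homeomorphic embedding of $X\cup Y$. By Lemma \ref{algebra}(3), a perfect
$4$--overlapping set would therefore give a perfect clique, contradicting
Proposition \ref{cliques}(2).
\end{proof}

The remaining clause (4) is contained in the next result.

\begin{theorem}
$\vare\leq\ndrk(\bar{T})\leq\omega\cdot(\vare+1)+L$.
\end{theorem}

\begin{proof}
{\sc The upper bound}.\quad For an approximation $\bmm$ define a pattern on
$u_\bmm$ by
$h_\bmm(\eta,\nu)=\max\{k^\bmm_0(\eta,\nu),k^\bmm_0(\nu,\eta)\}$. If
$|u_\bmm|>L$, then $h_\bmm$ is realized. Indeed, the set $A$ of a
configuration giving $\bmm$ is $4$--overlapping, so by Lemma
\ref{algebra}(3) its members can be written as $\eta=\sigma+e_{x_\eta}$.
Then $e_{x_\eta}+e_{x_\nu}=g_0(\eta,\nu)+g_0(\nu,\eta)$, and Lemma
\ref{algebra}(2) gives $(x_\eta,x_\nu)\in E_{k_0(\eta,\nu)}$.

\begin{claim}
If $|u_\bmm|>L$, then $\ndrk(\bmm)<\omega\cdot(R(h_\bmm)+1)$.
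\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\gamma=R(h_\bmm)$. Suppose that
$\ndrk(\bmm)\geq\omega\cdot\gamma+\omega$. Given $N$, apply the successor
clause in the definition of $\ndrk$ repeatedly, $N$ times above each member
of $u_\bmm$. We get $\bn\sqsupseteq\bmm$ with
$\ndrk(\bn)\geq\omega\cdot\gamma$ in which each member of $u_\bmm$ has at
least $N$ extensions. Then $h_\bn$ is a realized $N$--blow-up of $h_\bmm$.
For large $N$, Lemma \ref{drop} gives $R(h_\bn)<\gamma$. By the inductive
hypothesis $\ndrk(\bn)<\omega\cdot\gamma$, a contradiction.
\end{proof}

If some $\bmm$ had rank at least $\omega\cdot(\vare+1)+L$, then $L$
applications of the successor clause would give $\bn$ with $|u_\bn|>L$ and
$\ndrk(\bn)\geq\omega\cdot(\vare+1)$. This is excluded by the Claim.
\medskip

\noindent{\sc The lower bound}.\quad A finite clique $C\subseteq X$ with
$|C|\geq2$ determines a configuration on $\{e_x:x\in C\}$, namely
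\[k_i(e_x,e_y)=\min\{k:(x,y)\in E_k\},\qquad
g_i(e_x,e_y)=e_x+e_{\{x,y\},i}.\]
If all members of $C$ are eventually constant, then
$h_C(x,y)=\lim_nd(x(n),y(n))$ is an admissible pattern. Call $C$ {\em
$\gamma$--good\/} if, in addition, $R(h_C)\geq\gamma$. There is an
$\vare$--good clique: take a two-point block whose value $k$ satisfies
$\varrho(k)=\vare$, and two members of $X$ which are eventually equal to its
two points. So the following Claim completes the proof.

\begin{claim}
If an approximation $\bmm$ comes from a $\gamma$--good clique $C$, then
$\ndrk(\bmm)\geq\gamma$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\gamma$; only the case $\gamma=\beta+1$ needs an
argument. Given $a\in C$, we have to split the node $e_a\rest\ell_\bmm$. Let
$u=C\cup\{a'\}$ for a new object $a'$, and let $\pi:u\longrightarrow C$ send
$a'$ to $a$ and fix the members of $C$.

Take a ranked coloring of $C$ which attains $R(h_C)$, and color $u$ as
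follows. If $|w|\geq2$ and $\pi$ is one-to-one on $w$, copy the color and
the deleted point from $\pi[w]$. These sets get ranks $>\beta$. The other
sets are the singletons and the sets containing both $a$ and $a'$. Give them
pairwise distinct colors from $\varrho^{-1}(\beta)$ and arbitrary deleted
points. If $v,w$ are as in $(\circledast)$, then both have copied colors.
Either $a,a'\in v\cup w$, and then $r(v\cup w)=\beta<r(w)$, or $\pi$ is
one-to-one on $v\cup w$, and then $(\circledast)$ is inherited from $C$.

So we have a ranked coloring of $u$ with all ranks $\geq\beta$. It is
dominated by the pattern $h$ in which $h(a,a')$ is the largest color used
and $h(b,b')=h_C(\pi(b),\pi(b'))$ for all other pairs. Thus $h$ is
admissible and $R(h)\geq\beta$. Let $j$ be an isomorphism of $(u,h)$ onto a
block.

Take $n$ above all values of $j$ and so large that the members of $C$ are
constant from $n$ on. For $b\in u$ let $x_b\in X$ agree with $\pi(b)$ below
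$n$ and be equal to $j(b)$ from $n$ on. Then $C'=\{x_b:b\in u\}$ is a
$\beta$--good clique. If $\pi(b)\neq\pi(b')$, then the pairs $(x_b,x_{b'})$
and $(\pi(b),\pi(b'))$ have the same value of $d$ at every coordinate, so
they get the same labels $k_i$. If $n$ is large enough, then by continuity
the corresponding points of the two configurations agree below $\ell_\bmm$.
Hence any approximation $\bn$ coming from $C'$ with $\ell_\bn>\ell_\bmm$
satisfies $\bmm\sqsubseteq\bn$ and has two nodes above $e_a\rest\ell_\bmm$.
By the inductive hypothesis, $\ndrk(\bn)\geq\beta$.
\end{proof}
\end{proof}

\section{Consequences and Questions}
The proof of Theorem \ref{force} uses only the $\lambda$ dense sets
$D_{\alpha,n}$. So we also recover \cite[Corollary 5.2]{RS2}.

\begin{corollary}
If Martin's Axiom holds and $\aleph_\vare<2^{\aleph_0}$, then $B$ has a
$2\iota$--overlapping set of size $\aleph_\vare$ but no perfect one.
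\end{corollary}

The graph $E$ does not depend on $\iota$, and the index $i$ may range over
larger sets.

\begin{corollary}
There are $\Sigma^0_2$ sets $B',B''\subseteq\can$ which satisfy (1) and (2)
of Theorem \ref{main} with $2\iota$ replaced by $\aleph_0$ and by
$2^{\aleph_0}$, respectively. In no forcing extension does $B'$ have a
perfect $4$--overlapping set, or $B''$ a perfect $6$--overlapping set.
\end{corollary}

\begin{proof}
For $B'$ let $i$ range over $\omega$ in the definition of $B$. The spaces
$V_p$ are now countable, so the proof of Lemma \ref{algebra}(3) works for
uncountable $A$.

For $B''$ let $i$ range over $\can$, with
$e_{\{x,y\},i}=\{(\{x\rest n,y\rest n\},i\rest n):n<\omega\}$. If $\eta+\nu$
involves $e_{p,i}$, then every representation of $\eta+\nu$ as a sum of two
members of $B''$ uses one of the two members which involve $e_{p,i}$. Hence
$|(B''+\eta)\cap(B''+\nu)|\leq4$. So for an infinite $6$--overlapping $A$
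the second alternative in $(\boxtimes)$ never occurs, and the last paragraph
of the proof of Lemma \ref{algebra}(3) applies.

Both sets are $\sigma$--compact, and the rest of the argument is unchanged.
\end{proof}

The set $B''$ gives the result on uncountable intersections from \cite{RS4},
with a set which is already in the ground model.

We end with two questions. The factor $\omega$ in the upper bound on the
rank comes from the size of the blow-ups, and we do not know if it is
needed.

\begin{problem}
What is the least value of $\ndrk(\bar{T})$ among all $\bar{T}$ which
satisfy Theorem \ref{main}(1)?
\end{problem}

The group operation plays no role in Section 3. This suggests a route to
ground model versions of the results of \cite{RS3}.

\begin{problem}
Does Lemma \ref{algebra} have an analogue in every perfect Abelian Polish
group?
\end{problem}

\end{document}
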